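\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CO}{\mathrm{CO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\supp}{supp}

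\begin{document}

\title[Open/Closed Duality for a Single Brane]{Open/Closed Duality for a Single Brane\\ and Elliptic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P50; 55P62; 16E40; 18G80}

\begin{abstract}
We determine when the open strings on one brane in a simply connected closed manifold recover its closed string topology. This is a question of Blumberg, Cohen and Teleman. The map from loop homology to the Hochschild cohomology of the open string algebra is either an isomorphism or kills the class of a point. For an elliptic manifold it is an isomorphism for every brane, over any field. In characteristic zero this characterizes ellipticity: every hyperbolic manifold receives a map from a sphere for which it fails. For elliptic manifolds in positive characteristic, the closed sector in turn classifies the branes up to split generation.
\end{abstract}

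\maketitle

\section{Introduction}

Open/closed string topology attaches to a closed manifold $M$ a closed sector, the homology of the free loop space $LM$. To two branes $N,N'$ it attaches an open sector, the homology of the space $\cP_{N,N'}$ of paths from $N$ to $N'$ \cite{CS,Su}. Kaufmann \cite{K} constructed actions of surfaces on Hochschild and bar complexes which approximate these sectors. Geometric actions, for the closed sector together with the brane $M$, are due to Godin \cite{Go} and Bianchi \cite{Bi}. In these constructions the closed sector is given from the start. Open/closed duality, in the spirit of \cite{Co}, suggests that it can be computed from the open sector as a Hochschild invariant.

Throughout, $k$ is a field and $M$ is a simply connected closed smooth manifold of dimension $d\geq2$. A \emph{brane} is a closed connected oriented manifold $N$ with a map to $M$, for instance a submanifold. Its open strings form a dg algebra $E_N$ whose homology is $H_{*+\dim N}(\cP_{N,N})$. Writing $\bH_*(LM)=H_{*+d}(LM)$, there is a closed-to-open map to Hochschild cohomology,
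\[
\CO_N\colon\ \bH_*(LM)\longrightarrow \HH(E_N).
\]
It is known to be an isomorphism when $N$ is a point or all of $M$. Blumberg, Cohen and Teleman \cite{BCT} asked for which $N$ the algebra $\HH(E_N)$ is the loop homology. They verified this in several cases, among them null-homotopic inclusions and fibers of fibrations. Shamir \cite{Sh} proved it for all branes in a simply connected compact Lie group over $\Q$, and in $SU(n)$ over $\mathbb Z$.

The general answer has two unexpected features. First, it depends on a single class in $H_0(LM)$. Second, it is governed by the growth of the based loop space. Recall that $M$ is \emph{$k$-elliptic} if $\sum_{j\leq n}\dim H_j(\Omega M;k)$ is bounded by a polynomial in $n$. In characteristic zero this means that $\pi_*(M)\otimes\Q$ is finite dimensional, and $M$ is called \emph{hyperbolic} otherwise.

Our results are the following. The terms are recalled in Section~\ref{review}.

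\begin{mthm}\label{T1}
For a brane $N$ in $M$ and any field $k$, the following are equivalent.
\begin{enumerate}
\item $\CO_N$ is an isomorphism.
\item $\CO_N$ does not annihilate the class of a point in $H_0(LM)$.
\item $N$ split-generates the space-filling brane $M$.
\item Every local system of chain complexes on $M$ which is acyclic on $N$ is acyclic on $M$.
\item $C_*(\Omega M)$ is the derived endomorphism algebra of the $E_N$-module $C_*(\cP_{N,\mathrm{pt}})$, via the natural map.
\end{enumerate}
\end{mthm}

\begin{mthm}\label{T2}
\textup{(a)} If $M$ is $k$-elliptic, then $\CO_N$ is an isomorphism for every brane $N$.

\textup{(b)} Let $k$ have characteristic zero and let $M$ be hyperbolic. Then there is a brane $S^n\to M$, with $n$ odd, whose closed-to-open map annihilates the class of a point. For all large $q$ there is such a sphere embedded in $M\times S^q$.
\end{mthm}

Thus, in characteristic zero, \emph{$M$ is elliptic if and only if each of its branes recovers its closed sector}. Part (a) applies, over every field, to homogeneous spaces $G/H$ with $G$ compact and simply connected and $H$ closed and connected \cite[Theorem~5.1]{JM}. The failure in (b) can be drastic. For a standard $2$-sphere in $(S^2\times S^2)\#(S^2\times S^2)$, the groups $\HH(E_N)$ and $\bH_*(LM)$ are not even abstractly isomorphic, over any field (Proposition~\ref{example}).

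The third theorem goes in the other direction, from the closed sector to the branes. Let $h_N\colon\bH_*(LM)\to H_*(E_N)$ be the lowest component of $\CO_N$.

\begin{mthm}\label{T3}
Let $k$ have characteristic $p>0$ and let $M$ be $k$-elliptic. A brane $N$ split-generates a brane $N'$ if and only if, for every homogeneous $z\in\bH_*(LM)$, nilpotence of $h_N(z)$ implies nilpotence of $h_{N'}(z)$.
\end{mthm}

Several of the ideas have precedents. The passage from (5) to Hochschild cohomology is the method of \cite{BCT}. Condition (3) is a form of the proxy-smallness of Dwyer, Greenlees and Iyengar \cite{DGI}, and (2)$\Rightarrow$(3) is reminiscent of Abouzaid's generation criterion \cite{Ab}. Theorem~\ref{T2} is a topological counterpart of the theorem that a local ring is a complete intersection exactly when all bounded complexes of finitely generated modules are proxy-small \cite{DGI,Po}. The local system in part (b) is modelled on the support argument of \cite{Po}, and the problem of finding test objects which are algebras is studied for rings in \cite{BGP}. Closely related generation properties of rational spaces with finite homotopy appear in \cite{GHS}. Theorem~\ref{T3} belongs to the stratification theory of \cite{BIK}, which \cite{Sh} applied to Lie groups. Its proof uses generic points as in \cite{BIKP}, and the central loop homology classes of Jones and McCleary \cite{JM}.

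Section~\ref{review} recalls the two sectors in the language of local systems. Section~\ref{cosection} computes $\HH(E_N)$ and proves Theorem~\ref{T1}. Elliptic manifolds are treated in Section~\ref{ellsection} and hyperbolic ones in Section~\ref{hypsection}. The outlook lists what remains open, and an appendix collects the standard facts on triangulated categories that we use.

\section{Review of the open and closed sectors}\label{review}

All complexes are graded homologically and have coefficients in $k$. We write $\Hom$ for mapping complexes, $V^\vee$ for the dual of $V$, and $V[j]$ for $V$ with its degrees raised by $j$. The notations $\Loc(P)$, $\thick(P)$ and $P^\perp$ are explained in Appendix~\ref{appendix}.

\subsection{Local systems}
For a space $S$, let $\cL(S)$ be the $k$-linear stable $\infty$-category of functors from $S$ to chain complexes. It has a stalkwise tensor product with unit $\one$. For a map $g$, the pullback $g^*$ has a left adjoint $g_!$, and these satisfy base change and the projection formula. For $c\colon S\to\mathrm{pt}$ we put $C_*(S;X)=c_!X$, so that
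\[
\Hom(X,\one)=C_*(S;X)^\vee .
\]
We call $X$ \emph{acyclic} if $C_*(S;X)\simeq0$.

Let $S$ be connected, with base point $s$. Then $B_S=s_!k$ is a compact generator, and it identifies $\cL(S)$ with dg modules over $C_*(\Omega S)$. We write $H(X)=H_*\Hom(B_S,X)$ for the homology of the stalk. It is a module over the Hopf algebra $H_*(\Omega S)$, which acts diagonally on $H(X\otimes Y)=H(X)\otimes H(Y)$.

We abbreviate $\cL=\cL(M)$, $B=B_M$ and $G=H_*(\Omega M)$. The skeleta of $M$ give $\one$ a filtration with $d+1$ layers, each a finite sum of shifts of $B$. In particular $\one\in\thick(B)$. On a closed oriented $n$-manifold $N$, Poincar\'e duality is a natural equivalence
\begin{equation}\label{PD}
\Hom(\one,X)\simeq C_*(N;X)[-n],\qquad X\in\cL(N).
\end{equation}

\begin{lem}\label{post}
Let $S$ be simply connected and $T\in\cL(S)$.
\begin{enumerate}
\item If $H(T)$ is finite dimensional, then $T\in\thick(\one)$.
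\item If $H(T)$ is bounded below and of finite type, then $\Hom(X,T)\simeq0$ for every acyclic $X$.
\end{enumerate}
\end{lem}

\begin{proof}
The layers of the Postnikov tower of $T$ are constant, since $\pi_1(S)$ is trivial. This gives (1). In (2), the object $T$ is the limit of its truncations. These lie in $\thick(\one)$, and $\Hom(X,\one)\simeq0$.
\end{proof}

\subsection{The open sector}
A brane $f\colon N\to M$ defines a compact object $P_N=f_!\one$ of $\cL$. Its stalk is the chain complex of the homotopy fiber of $f$. By \eqref{PD},
\[
\Hom(P_N,X)\simeq C_*(N;f^*X)[-\dim N].
\]
So $P_N^\perp$ consists of the local systems which are \emph{acyclic on $N$}. By base change, $\Hom(P_N,P_{N'})\simeq C_*(\cP_{N,N'})[-\dim N]$. This is the model for the string topology category used in \cite{BCT}, and $E_N=\End(P_N)$.

The point gives $P_{\mathrm{pt}}=B$, and the space-filling brane gives $P_M=\one$. We say that $N$ \emph{split-generates} $N'$ if $P_{N'}\in\thick(P_N)$.

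\subsection{The closed sector}
The colimit preserving $k$-linear endofunctors of $\cL$ form a category equivalent to $\cL(M\times M)$, and $\End(\id_\cL)$ is the Hochschild cochain complex of $C_*(\Omega M)$ \cite{To}. A kernel $T$ corresponds to the functor $X\mapsto p_{2!}(p_1^*X\otimes T)$. If $\Delta$ is the diagonal, then $\Delta_!V$ corresponds to $V\otimes-$.

Put $\Ad=\Delta^*\Delta_!\one$. By base change, $\Ad=\mathrm{ev}_!\one$ for the evaluation map $\mathrm{ev}\colon LM\to M$. The constant loops exhibit $\one$ as a retract of $\Ad$. By adjunction,
\begin{equation}\label{adj}
\Hom(V\otimes-,\id_\cL)\simeq\Hom(V,\Ad),
\end{equation}
naturally in $V$. For $V=\one$, together with \eqref{PD}, this gives
\[
\End(\id_\cL)\simeq\Hom(\one,\Ad)\simeq C_*(LM)[-d].
\]
We use this to identify $\bH_*(LM)$ with $H_*\End(\id_\cL)$. Composition then corresponds to the Chas--Sullivan product \cite{Ma}. The class of a point is the composite of a generator $\omega\colon\one\to\one[d]$ of $H^d(M)$ with $\one[d]\to\Ad[d]$.

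The category $\Loc(P_N)$ is equivalent to that of $E_N$-modules, so $\HH(E_N)=H_*\End(\id_{\Loc(P_N)})$. The map $\CO_N$ is restriction of natural transformations to $\Loc(P_N)$, and $h_N$ is evaluation at $P_N$. Evaluation at $B$ gives an algebra map $h\colon\bH_*(LM)\to G$. By naturality its image is central, and a class $z$ acts on every $H(X)$ as $h(z)$.

\begin{lem}[{cf.\ \cite[Lemmas 2.2 and 2.3]{JM}}]\label{lift}
The kernel of $h$ is nilpotent. In characteristic $p$, if $y\in G$ is central of even degree, then $y^{p^d}$ is in the image of $h$.
\end{lem}

\begin{proof}
The algebra $\End(\id_\cL)$ consists of the sections over $M$ of the local system of algebras $m\mapsto\End(m_!k)$. So there is a multiplicative spectral sequence with $E_2=H^*(M)\otimes G$ and edge map $h$. It has at most $d+1$ columns, which gives the first claim. If a central even element $y$ survives to $E_r$, then $d_r(y^p)=py^{p-1}d_ry=0$. Fewer than $d$ differentials can be non-zero, which gives the second claim.
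\end{proof}

\section{The closed-to-open map}\label{cosection}

Fix a brane $N$ and write $P=P_N$. Let $\Gamma X\to X\to\Lambda X$ be the localization triangle, with $\Gamma X\in\Loc(P)$ and $\Lambda X\in P^\perp$. Everything will be expressed through the single object
\[
W=\Lambda\one
\]
and its unit $\eta\colon\one\to W$. Since $\End(W)\simeq\Hom(\one,W)$, duality \eqref{PD} gives
\begin{equation}\label{dualW}
\Hom(W,\one)\simeq\End(W)^\vee[-d].
\end{equation}

\subsection{A formula for the Hochschild cohomology}

\begin{lem}\label{kill}
Let $F$ be a colimit preserving $k$-linear endofunctor of $\cL$ with $F(\one)\simeq0$. Then $\Hom(F,\id_\cL)\simeq0$.
\end{lem}

\begin{proof}
The kernel $T$ of $F$ is acyclic, because $C_*(M\times M;T)=C_*(M;F(\one))$. The kernel $\Delta_!\one$ of the identity has stalk homology $G$, which is bounded below and of finite type. Apply Lemma~\ref{post}(2) on $M\times M$.
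\end{proof}

\begin{prop}\label{formula}
There is an isomorphism $\HH(E_N)\cong H_*\Hom(\Gamma\one,\Ad)$ under which $\CO_N$ is induced by $\Gamma\one\to\one$. Hence there is a long exact sequence
\[
\cdots\to H_j\Hom(W,\Ad)\to\bH_j(LM)\xrightarrow{\ \CO_N\ }\HH(E_N)_j\to H_{j-1}\Hom(W,\Ad)\to\cdots .
\]
\end{prop}

\begin{proof}
Let $i\colon\Loc(P)\to\cL$ be the inclusion and $r$ its right adjoint, so that $\Gamma=ir$. Then
\[
\End(\id_{\Loc(P)})\simeq\Hom(i,i)\simeq\Hom(\Gamma,\id_\cL),
\]
and $\CO_N$ is precomposition with $\Gamma\to\id_\cL$. The maps $\Gamma\one\to\one$ and $\Gamma\to\id_\cL$ give natural transformations
\[
\Gamma X\longleftarrow\Gamma(\Gamma\one\otimes X)\longrightarrow\Gamma\one\otimes X ,
\]
which are compatible with the maps from all three terms to $X$. The three functors preserve colimits, and both arrows are equivalences for $X=\one$. By Lemma~\ref{kill}, applied to their cones, both arrows induce equivalences on $\Hom(-,\id_\cL)$. Now use \eqref{adj}.
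\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We show that each condition is equivalent to $W\simeq0$. For (3) and (4) this is \ref{A1}, since $\one$ is compact.

If $W\simeq0$, then (1) holds by Proposition~\ref{formula}, and (1) implies (2). Suppose that $W\not\simeq0$. Then $\eta\neq0$, because $\eta$ corresponds to the identity of $W$. So the map
\[
\eta_*\colon\ k=H_0\Hom(\one,\one)\to H_0\Hom(\one,W)
\]
is injective. By \eqref{PD} it is the map $H_d(M;\one)\to H_d(M;W)$. Its dual
\[
\eta^*\colon\ H_0\Hom(W,\one[d])\to H_0\Hom(\one,\one[d])
\]
is therefore surjective. Hence $\omega$ factors through $\eta$, and so does the class of a point. By Proposition~\ref{formula} this class is killed by $\CO_N$, so (2) fails.

Under the equivalence of $\Loc(P)$ with $E_N$-modules, $\Gamma B$ corresponds to $\Hom(P,B)$, which is a shift of $C_*(\cP_{N,\mathrm{pt}})$. So the map in (5) is
\[
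\End(B)\to\End(\Gamma B)\simeq\Hom(\Gamma B,B),
\]
and its fiber is $\Hom(\Lambda B,B)$. If $W\simeq0$, then $\Lambda B$ is acyclic by (4), and the fiber vanishes by Lemma~\ref{post}(2). Conversely, suppose that the fiber vanishes. Since $\one\in\thick(B)$, we get $\Hom(\Lambda\one,\one)\simeq0$. Then $W\simeq0$ by \eqref{dualW}. \qed

\subsection{An example}

\begin{prop}\label{example}
Let $M=(S^a\times S^b)\#(S^a\times S^b)$ with $a,b\geq2$, and let $N=S^a\times\mathrm{pt}$ in the first summand. Over any field, $\HH(E_N)$ is non-zero in arbitrarily negative degrees. In particular it is not isomorphic to $\bH_*(LM)$ as a graded vector space.
\end{prop}

\begin{proof}
Remove from $M$ a tubular neighborhood $S^a\times D^b$ of a parallel copy of $N$. What remains is homotopy equivalent to $N\vee S^a\vee S^b$. Let $T$ be the pushforward to $M$ of the unit on this wedge. By excision there are exact triangles
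\[
T\to\one\to P[b],\qquad P\to T\to B[a]\oplus B[b].
\]
Since $\Lambda P\simeq0$, it follows that $W\simeq\Lambda B[a]\oplus\Lambda B[b]$.

Write $H_*(\Omega S^a)=k[v]$ with $|v|=a-1$. The telescope of $v$ on $B_{S^a}$ has stalk homology $k[v^{\pm1}]$, and it is acyclic by the Wang sequence. Its pullback along a retraction $M\to N$ is a non-zero object of $P^\perp$. Hence $\Lambda B\not\simeq0$.

Now $P$ is the cone of $v\colon B[a-1]\to B$, so $v$ is invertible on $\Lambda B$. Thus $\End(W)$ has homology in all degrees divisible by $a-1$. By \eqref{dualW}, the retract $\Hom(W,\one)$ of $\Hom(W,\Ad)$ has homology in arbitrarily negative degrees. Since $\bH_*(LM)$ vanishes below degree $-d$, the claim follows from Proposition~\ref{formula}.
\end{proof}

\section{Elliptic manifolds}\label{ellsection}

\subsection{Characteristic zero}
Here the map $\Omega M\to\Omega M_\Q$ to the rationalization is a homology isomorphism. So we may identify $\cL$ with $\cL(M_\Q)$.

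\begin{lem}\label{principal}
Let $g\colon S\to S'$ be a principal fibration with connected structure group $\Pi$. Then $g^*g_!X\in\Loc(X)$ for every $X\in\cL(S)$.
\end{lem}

\begin{proof}
We have $S\times_{S'}S\simeq S\times\Pi$, where the two maps to $S$ are the action $\alpha$ and the projection $\pi$. By base change, $g^*g_!X\simeq\pi_!\alpha^*X$. This is the colimit of a diagram $\Pi\to\cL(S)$. Since $\Pi$ is connected, every value of the diagram is equivalent to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(a)} in characteristic zero]
The Postnikov tower factors $c\colon M_\Q\to\mathrm{pt}$ into finitely many principal fibrations with connected groups. Pullback preserves colimits. So Lemma~\ref{principal} and induction on the length of the tower give $c^*c_!X\in\Loc(X)$ for all $X$. For $X=P_N$ this object is $C_*(N)\otimes\one$, which has $\one$ as a retract. Thus $\one\in\thick(P_N)$, and Theorem~\ref{T1} applies.
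\end{proof}

\subsection{A polynomial algebra of closed strings}
From now until Remark~\ref{heis}, the field $k$ has characteristic $p>0$ and $M$ is $k$-elliptic. We use the following theorem of F\'elix, Halperin and Thomas \cite{FHT1}, in the form of \cite[Theorems 4.2, 4.4, 4.5]{JM}. \emph{The Hopf algebra $H_*(\Omega M;\F_p)$ is a finitely generated module over a finitely generated central sub Hopf algebra $C$.}

By Borel's theorem, $C$ is the tensor product of a polynomial algebra $\F_p[y_1,\dots,y_r]$ and a finite dimensional algebra. For large $e$, the $p^e$-th powers form the sub Hopf algebra generated by the elements $x_i=y_i^{p^e}$. Extending scalars, we obtain a central sub Hopf algebra
\[
R=k[x_1,\dots,x_r]\subset G,
\]
concentrated in even degrees, over which $G$ is a finitely generated module.

For $e>d$, Lemma~\ref{lift} lifts each $x_i$ to the graded commutative algebra $\bH_*(LM)$. We fix lifts and use them to regard $R$ as a subalgebra of $\bH_*(LM)$. Then $R$ acts on every object $X$, and it induces the given action on $H(X)$.

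A \emph{graded field} is a non-zero commutative graded $k$-algebra $K$, concentrated in even degrees, in which the non-zero homogeneous elements are invertible. We give it the zero differential. Every dg $K$-module is then equivalent to a sum of shifts of $K$. Let $\cL_K$ be the category of local systems of dg $K$-modules on $M$, and write $X_K=X\otimes K$. The algebra $R_K=R\otimes K$ acts on $\cL_K$. If $Y\in\cL_K$ is compact, then $H(Y)$ is finitely generated over $R_K$, because $R_K$ is Noetherian and $G$ is finite over $R$.

\subsection{Objects built from the space-filling brane}

\begin{lem}\label{minimal}
If $Z\in\Loc(\one_K)$ is non-zero, then $\one_K\in\Loc(Z)$.
\end{lem}

\begin{proof}
As a symmetric monoidal category, $\Loc(\one_K)$ is the category of modules over the $E_\infty$-algebra $A=C^*(M;K)$. The base point makes $K$ an $A$-algebra, and the skeletal filtration shows that $A\in\thick(K)$. Hence $Z\otimes_AK$ is non-zero. It is a sum of shifts of $K$. It lies in $\Loc(Z)$, since $K\in\Loc(A)$. So $K\in\Loc(Z)$, and therefore $A\in\Loc(Z)$.
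\end{proof}

Call an $R_K$-module \emph{torsion} if each of its elements is killed by a power of each $x_i$.

\begin{lem}\label{torsion}
If $Z\in\cL_K$ and $H(Z)$ is torsion, then $Z\in\Loc(\one_K)$.
\end{lem}

\begin{proof}
Take a triangle $Z''\to Z\to Z'$ with $Z''\in\Loc(\one_K)$ and $Z'\in\one_K^\perp$. Every object of $\Loc(\one_K)$ has torsion stalk homology, so $H(Z')$ is torsion. Suppose that $Z'\not\simeq0$.

Put $U_0=B$ and $U_i=U_{i-1}/x_i$, in the notation of \ref{A2}. On a non-zero torsion module, $x_i$ has a non-zero kernel. So the long exact sequences show, by induction on $i$, that $H_*\Hom((U_i)_K,Z')$ is torsion and non-zero. On the other hand, $H(U_r)$ is finitely generated over $R$ and killed by a power of each $x_i$. It is therefore finite dimensional, and $U_r\in\thick(\one)$ by Lemma~\ref{post}(1). This contradicts $Z'\in\one_K^\perp$.
\end{proof}

Let $\chi\colon R\to K$ be a homomorphism of graded $k$-algebras. Let $\fm_\chi\subset R_K$ be the ideal generated by the elements $x_i-\chi(x_i)$. We say that $Y\in\cL_K$ \emph{has character $\chi$} if $H(Y)$ is non-zero, finite dimensional over $K$, and killed by a power of $\fm_\chi$.

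\begin{lem}\label{translate}
If $Y$ and $Y'$ both have character $\chi$, then $Y'\in\Loc(Y)$.
\end{lem}

\begin{proof}
In this proof, tensor products and duals are taken stalkwise over $K$. The modules $H(Y)$ and $H(Y')$ have finite filtrations whose layers are shifts of the one-dimensional $R_K$-module $K_\chi$. Since $R$ is a sub Hopf algebra of $G$, it acts trivially on $K_\chi^\vee\otimes K_\chi$. So $Y^\vee\otimes Y'$ and $Y\otimes Y^\vee$ have torsion stalk homology, and both lie in $\Loc(\one_K)$ by Lemma~\ref{torsion}.

For the first object this gives $Y\otimes Y^\vee\otimes Y'\in\Loc(Y)$. The second object is non-zero, so $\one_K\in\Loc(Y\otimes Y^\vee)$ by Lemma~\ref{minimal}. Tensoring with $Y'$ gives $Y'\in\Loc(Y\otimes Y^\vee\otimes Y')$.
\end{proof}

\subsection{The classification of branes}

\begin{lem}\label{point}
Let $K$ be a graded field, let $x$ be a variable of even degree, and let $V$ be a non-zero graded $K[x]$-module. Then there are a graded field $K'\supset K$ and an element $\lambda\in K'$ of the degree of $x$ such that $x-\lambda$ is not bijective on $V\otimes_KK'$.
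\end{lem}

\begin{proof}
Let $K'$ be the graded residue field at a homogeneous prime of $K[x]$, and let $\lambda$ be the image of $x$. The kernel and cokernel of $x-\lambda$ are $\Tor_1^{K[x]}(V,K')$ and $V\otimes_{K[x]}K'$. The ring $K[x]$ is a graded principal ideal domain. If no non-zero homogeneous element of $V$ has a non-zero annihilator, use the zero prime; then the cokernel is non-zero. Otherwise $V$ contains a shift of $K[x]/\mathfrak p$ for some prime $\mathfrak p\neq0$. For this prime $\Tor_1$ is non-zero, as it is left exact in $V$.
\end{proof}

\begin{prop}\label{classify}
Let $P,Q\in\cL$ be compact. Suppose that every homogeneous element of $R$ which is nilpotent on $P$ is nilpotent on $Q$. Then $Q\in\thick(P)$.
\end{prop}

\begin{proof}
By \ref{A1} we must show that $P^\perp\subset Q^\perp$. Suppose that $X\in P^\perp$ and $\Hom(Q,X)\not\simeq0$.

\emph{Step 1: a character on which $Q$ detects $X$.}
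We construct graded fields $k=K_0\subset\dots\subset K_r$ and compact objects $Q_i\in\cL_{K_i}$ with $\Hom(Q_i,X_{K_i})\not\simeq0$. Start with $Q_0=Q$. Given $Q_{i-1}$, apply Lemma~\ref{point} to the $K_{i-1}[x_i]$-module $H_*\Hom(Q_{i-1},X_{K_{i-1}})$. This yields $K_i$ and $\lambda_i\in K_i$. Put
\[
Q_i=(Q_{i-1}\otimes_{K_{i-1}}K_i)/(x_i-\lambda_i).
\]
Maps out of a compact object commute with extension of scalars. So the long exact sequence shows that $\Hom(Q_i,X_{K_i})\not\simeq0$.

Let $K=K_r$, $Q'=Q_r$ and $\chi(x_i)=\lambda_i$. By \ref{A2}, the ideal $\fm_\chi$ acts nilpotently on $Q'$. As $H(Q')$ is finitely generated over $R_K$, the object $Q'$ has character $\chi$.

\emph{Step 2: $P$ is non-zero at this character.}
Let $a\in R$ be homogeneous and annihilate $H(P)$. By \ref{A3}, $a$ is nilpotent on $P$. So it is nilpotent on $Q$, and hence on $Q'\in\thick(Q_K)$. Since $a-\chi(a)$ is also nilpotent on $H(Q')\neq0$, we have $\chi(a)=0$.

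Thus the prime $\ker\chi$ is in the support of the finitely generated module $H(P)$. By Nakayama's lemma $K_\chi\otimes_RH(P)\neq0$. So the homogeneous localization of $H(P_K)$ at $\fm_\chi$ is non-zero. This property passes from a compact $Y$ to $Y/b$ for each homogeneous $b\in\fm_\chi$, by Nakayama's lemma and the inclusion $H(Y)/bH(Y)\subset H(Y/b)$. Therefore
\[
P'=P_K/(x_1-\lambda_1)/\cdots/(x_r-\lambda_r)
\]
is non-zero. As in Step 1, it has character $\chi$.

\emph{Step 3.}
Since $P$ is compact, $\Hom(P_K,X_K)\simeq\Hom(P,X)\otimes K\simeq0$. Hence $\Hom(P',X_K)\simeq0$. By Lemma~\ref{translate} we have $Q'\in\Loc(P')$, so $\Hom(Q',X_K)\simeq0$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The condition is necessary by \ref{A2}. It is sufficient by Proposition~\ref{classify}, because $R\subset\bH_*(LM)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\textup{(a)} in characteristic $p$]
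The elements of $R$ of positive degree vanish on $\one$, since $\End(\one)=C^*(M)$ has no homology in positive degrees. A scalar which is nilpotent on $P_N\not\simeq0$ is zero. So Proposition~\ref{classify} gives $\one\in\thick(P_N)$, and Theorem~\ref{T1} applies.
\end{proof}

\begin{cor}\label{generate}
Under the hypotheses of Theorem~\ref{T3}, a brane $N$ split-generates all branes if and only if every homogeneous element of $\ker h_N$ is nilpotent.
\end{cor}

\begin{proof}
The point split-generates all branes, and $\ker h_{\mathrm{pt}}$ is nilpotent by Lemma~\ref{lift}. Apply Theorem~\ref{T3} with $N'$ a point.
\end{proof}

\begin{rmk}\label{heis}
Theorem~\ref{T3} is false in characteristic zero. Let $M$ be the pullback of the unit tangent bundle of $S^6$ along a map $S^3\times S^3\to S^6$ of degree one. Then $G$ is the enveloping algebra of the Heisenberg Lie algebra with relation $[v,w]=u$, and its center is $k[u]$. Let $N$ be a lift of the first $S^3$, so that $H(P_N)=G/Gv$. The element $u$ acts injectively on this module. So, by Lemma~\ref{lift}, a homogeneous class is nilpotent on $P_N$ only if it is nilpotent. But $B\notin\thick(P_N)$, since $H(P_N)$ has quadratic growth and $G$ has cubic growth.
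\end{rmk}

\section{Hyperbolic manifolds}\label{hypsection}

Let $k$ have characteristic zero and let $M$ be hyperbolic. We construct a periodic local system which is acyclic on a sphere but not on $M$.

\subsection{The connected covers}
Refine the Postnikov tower of $M_\Q$ to an infinite tower
\[
\cdots\to S_{i+1}\to S_i\to\cdots\to S_0=\mathrm{pt},
\]
in which $S_{i+1}\to S_i$ has fiber $K(\Q,n_i)$ and $n_0\leq n_1\leq\cdots$. Let $Y_i$ be the homotopy fiber of $M_\Q\to S_i$. It is simply connected, and there is a fibration
\[
K(\Q,n_i-1)\to Y_{i+1}\to Y_i .
\]
The graded Lie algebra $\fl_i=\pi_*(\Omega S_i)\otimes_\Q k$ is finite dimensional, and $H_*(\Omega S_i)=U\fl_i$.

Let $X_i\in\cL$ be the pullback of $B_{S_i}$. By base change, $C_*(M;X_i)\simeq C_*(Y_i)$. The algebra $D_i=\End(B_{S_i})$, a model for $C_*(\Omega S_i)$, acts on $X_i$ and hence on this complex.

The next lemma is a case of the theorem that the grade of the homology of a fiber is bounded by the category of the map \cite{FHT2}. We include the argument.

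\begin{lem}\label{grade}
If $H_*(Y_i)$ is finite dimensional, then $\dim(\fl_i)_{\mathrm{even}}\leq d$.
\end{lem}

\begin{proof}
Put $U=H_*(D_i)$ and $Z=C_*(M;X_i)$. The skeleta of $M$ filter the $D_i$-module $Z$ with $d+1$ finitely generated free layers. As $Z$ is perfect and non-zero, $\Hom_{D_i}(Z,D_i)\not\simeq0$.

The enveloping algebra of a finite dimensional positively graded Lie algebra has depth equal to the dimension of the even part \cite{FHJLT}. That is, $\Ext_U^s(k,U)=0$ for $s<\dim(\fl_i)_{\mathrm{even}}$. Suppose that this dimension exceeds $d$. Since $H_*(Z)$ is a finite extension of trivial modules, $\Ext^s_U(H_*(Z),U)=0$ for all $s\leq d$.

Choose triangles $F_s\to Z_s\to Z_{s+1}$ with $Z_0=Z$, with $F_s$ free, and with $H_*(F_s)\to H_*(Z_s)$ surjective. Suitable shifts of the $H_*(F_s)$ form a free resolution of $H_*(Z)$. Each map $Z_s\to Z_{s+1}$ is zero on homology.

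Let $\varphi\colon Z\to D_i$ be a map of any degree, and suppose that it factors through $\varphi_s\colon Z_s\to D_i$, where $s\leq d$. The restriction of $\varphi_s$ to $F_s$ is an $s$-cocycle on the resolution, so it is a coboundary. For $s=0$ this means that it vanishes. For $s>0$ we can make it vanish by subtracting from $\varphi_s$ a map which factors through $Z_s\to F_{s-1}[1]$, and this does not change $\varphi$. So $\varphi$ factors through $Z_{s+1}$.

By induction $\varphi$ factors through $Z\to Z_{d+1}$, which is zero by \ref{A3}. Hence $\Hom_{D_i}(Z,D_i)\simeq0$, a contradiction.
\end{proof}

\begin{lem}\label{first}
There is an $i$ such that $H_*(Y_i)$ is finite dimensional and $H_*(Y_{i+1})$ is not. For this $i$, the number $n_i$ is odd.
\end{lem}

\begin{proof}
We have $Y_0=M_\Q$. Suppose that every $H_*(Y_i)$ is finite dimensional. By Lemma~\ref{grade}, $\pi_{\mathrm{odd}}(M)\otimes\Q$ is then finite dimensional. So for large $i$ the homotopy of $Y_i$ is concentrated in even degrees. It is non-zero, because $M$ is hyperbolic. The cohomology of $Y_i$ is then a polynomial algebra on at least one generator, a contradiction. This proves the first claim.

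If $n_i$ were even, the fiber of $Y_{i+1}\to Y_i$ would be a rational sphere, and $H_*(Y_{i+1})$ would be finite dimensional.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(b)}
Take $i$ as in Lemma~\ref{first} and put $n=n_i$. Choose $f\colon S^n\to M$ whose class in $\pi_n(S_{i+1})$ is a non-zero element of the kernel of $\pi_n(S_{i+1})\to\pi_n(S_i)$. Let $u\in\fl_{i+1}$ be the corresponding element. It has even degree $n-1$. This is the top degree of $\fl_{i+1}$, so $u$ is central in $U\fl_{i+1}$.

Regard $u$ as an endomorphism of $X_{i+1}$, and let
\[
X=X_{i+1}[u^{-1}]
\]
be its telescope. Then $H(X)=U\fl_{i+1}[u^{-1}]$.

\emph{$X$ is acyclic on $S^n$.} The complex $C_*(S^n;f^*X)$ is the cone of the action of the class of $f$ on the stalk of $X$. On homology this action is multiplication by $u$. It is bijective, because $u$ is central and has been inverted.

\emph{$X$ is not acyclic on $M$.} Let $j\colon K(\Q,n)\to S_{i+1}$ be the fiber of $S_{i+1}\to S_i$. The space $K(\Q,n)$ is a rational $n$-sphere, so its unit local system is the cone of $u$ on $B_{K(\Q,n)}$. Applying $j_!$, we see that the cone of $u$ on $B_{S_{i+1}}$ is $j_!\one$. By base change this is the pullback of $B_{S_i}$. We obtain an exact triangle
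\[
C_*(Y_{i+1})[n-1]\xrightarrow{\ u\ }C_*(Y_{i+1})\to C_*(Y_i).
\]
So $u$ has finite dimensional cokernel on $H_*(Y_{i+1})$, which is therefore a finitely generated $k[u]$-module. This module is infinite dimensional, so it has positive rank. Hence
\[
H_*(M;X)=H_*(Y_{i+1})[u^{-1}]\neq0 .
\]

Thus condition (4) of Theorem~\ref{T1} fails for the brane $f$, and so does condition (2).

Finally let $q\geq2n$. By general position, $(f,\mathrm{const})\colon S^n\to M\times S^q$ is homotopic to an embedding. The pullback of $X$ to $M\times S^q$ is acyclic on this sphere. Its homology on $M\times S^q$ is $H_*(M;X)\otimes H_*(S^q)\neq0$, so Theorem~\ref{T1} applies again. \qed

\medskip
Since $M\times S^q$ is elliptic whenever $M$ is, we also obtain a statement about submanifolds alone.

\begin{cor}
In characteristic zero, $M$ is elliptic if and only if $\CO_N$ is an isomorphism for every $q\geq2$ and every closed connected oriented submanifold $N\subset M\times S^q$.
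\end{cor}

\section{Outlook}

Two questions about Theorem~\ref{T2} remain open. The first is whether its converse holds in characteristic $p$. Proposition~\ref{example} gives failures over every field, but the construction of Section~\ref{hypsection} does not carry over. It inverts a class coming from $H_*(\Omega K(\mathbb Z,n))$, and this class is nilpotent mod $p$. The second question is whether a hyperbolic $M$ always contains an embedded brane for which $\CO_N$ fails. Our sphere is in general only mapped to $M$, and we embed it after multiplying $M$ by a sphere.

When $\CO_N$ is an isomorphism, the surface operations on the closed sector can be transported to $\HH(E_N)$. It would be interesting to describe them directly on the Hochschild cochains of $E_N$, by correlators like those of \cite{K}.

\appendix
\section{Localization, central actions and ghost maps}\label{appendix}

We work in the category of modules over a dg algebra, such as $\cL$ or $\cL_K$.

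\subsection{Localization}\label{A1}
For an object $P$, let $\thick(P)$ be its closure under shifts, cones and retracts. Let $\Loc(P)$ be its closure under shifts and all colimits, and let $P^\perp=\{X:\Hom(P,X)\simeq0\}$. Assume that $P$ is compact. The following facts are standard \cite{Ne,DG}.

The functor $\Hom(P,-)$ identifies $\Loc(P)$ with modules over $\End(P)$. There is a functorial triangle $\Gamma X\to X\to\Lambda X$ with $\Gamma X\in\Loc(P)$ and $\Lambda X\in P^\perp$, and both $\Gamma$ and $\Lambda$ preserve colimits. For an object $Q$, the conditions
\[
Q\in\Loc(P),\qquad \Lambda Q\simeq0,\qquad P^\perp\subset Q^\perp
\]
are equivalent. If $Q$ is compact, they are also equivalent to $Q\in\thick(P)$.

\subsection{Central actions}\label{A2}
Let $z$ be a homogeneous element of $H_*\End(\id)$, and write $X/z$ for the cone of $z$ on $X$. If $z^a$ and $z^b$ vanish on two terms of an exact triangle, then $z^{a+b}$ vanishes on the third. So the objects on which $z$ is nilpotent form a thick subcategory. Moreover, $z^2$ vanishes on $X/z$. Both statements follow from naturality and the long exact sequences of the triangles.

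\subsection{Ghost maps}\label{A3}
Suppose that $Z$ is a retract of a module having a filtration with $\ell$ free layers. Then any composite of $\ell$ maps which starts at $Z$, and in which each map is zero on homology, is zero. This follows by induction on $\ell$, since a map out of a free module is determined by its effect on homology. In particular, an endomorphism of a compact module which is zero on homology is nilpotent.

\end{document}
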